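\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{tikz}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\NN}{{\mathscr N}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}

\title{Rigid stable maps to quintic threefolds from five lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an explicit quintic threefold containing five lines, together with nodal curves which wind around these lines. One short calculation shows that such curves are infinitesimally rigid and that all their nodes are smoothed when the quintic moves. This gives a simple proof of Zahariuc's theorem that a general quintic admits rigid stable maps with smooth source of any genus $g$ and any large degree $d$, with the explicit bound $d \geq 5g-1$.
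\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Rigid curves on quintic threefolds}

Let $Q \subset \PP^4$ be a complex quintic threefold. The stack $\overline{\mathcal M}_g(Q,d)$ of stable maps of genus $g$ and degree $d$ has virtual dimension zero, so it is natural to look for its isolated points. We call a stable map \emph{rigid} if it is such a point, and \emph{infinitesimally rigid} if it satisfies the stronger condition of having no nontrivial first order deformations.

Infinitesimally rigid rational curves on a general quintic were found by Clemens \cite{Cl83} in infinitely many degrees and by Katz \cite{Ka86} in all degrees. Their method, which uses K3 surfaces, was extended by Knutsen \cite{Kn12} to genus $g \leq 22$. Zahariuc \cite[Theorem 1.1]{Za18} then obtained rigid stable maps with smooth source for all $g \geq 0$ and $d \gg_g 0$. Our purpose is to give a short proof of his theorem, in the following effective form.

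\begin{thm}\label{main}
Fix integers $g \geq 0$ and $d \geq \max(1,5g-1)$. If $Q$ is a general quintic threefold, there exist a smooth connected curve $C$ of genus $g$ and a stable map $f:C \to Q$ of degree $d$ which is infinitesimally rigid, and in particular rigid.
\end{thm}

The proof in \cite{Za18} applies semistable reduction to a degeneration to the chordal variety of an elliptic curve. It relies on J.~Li's theory of stable maps to expanded degenerations and on eigenvectors of graph Laplacians found by computer. A second proof is due to Ran \cite[Theorem 1]{Ra24}, who obtains infinitesimally rigid curves which are even embedded, for $d \geq 24g+25$. He degenerates in turn the quintic, a quartic threefold and projective space, and uses induction on the genus together with his earlier results on balanced normal bundles. Our maps can be taken unramified and birational onto their images (Remark \ref{birational}), but we do not claim that they are embeddings.

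\subsection{The approach by unions of lines}

We work on a single quintic $X$, which contains two skew lines $L,L'$ and three lines $M_0,M_1,M_2$ meeting both, and which is smooth along all five. Since a stable map may pass through the same line many times, this configuration receives maps from nodal curves of every genus and every large degree.

The five lines lie in a hyperplane $\{w=0\}$, and the equation of $X$ is chosen so that a first order deformation of such a map inside $X$ has two properties. On a copy of $L$ or $L'$, its $w$-component is zero. On a copy of $M_j$, the value of its $w$-component at a node is the rate at which that node is smoothed. Hence no node is smoothed, and since the lines themselves are rigid, so is the map. When $X$ moves in a suitable direction, the same calculation gives a nonzero rate at every node. The argument looks at one line at a time, so it is independent of $g$ and $d$. Beyond it, we only need the basic deformation theory of nodal curves in a smooth variety.

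Several of the ideas are borrowed. Deforming a rigid curve away from a special quintic is the strategy of \cite{Cl83, Ka86}. Using only rational components, and producing the genus and degree by repeating blocks in the dual graph, comes from \cite{Za18}. The description of the normal bundle of a nodal curve by sections with poles is that of \cite{HH85, GHS03}, and rigidity is also proved through normal bundles of reducible curves in \cite{Ra24}. What we add is the choice of the lines and of the quintic, which separates the conditions at the different nodes.

\section{Explicit description of the special quintic}

\subsection{Five lines and a quintic}\label{quintic}

Let $x_0,x_1,y_0,y_1,w$ be coordinates on $\PP^4$ and let $\omega$ be a primitive cube root of unity. Consider the lines
\begin{gather*}
L = \{y_0=y_1=w=0\}, \qquad L' = \{x_0=x_1=w=0\}, \\
M_j = \{x_1 = \omega^j x_0,\ y_1 = \omega^j y_0,\ w=0\}, \qquad j=0,1,2.
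\end{gather*}
The lines $L$ and $L'$ are disjoint, the $M_j$ are pairwise disjoint, and each $M_j$ meets both $L$ and $L'$. Set
\begin{align*}
F &= x_0^2(x_0^2y_0 - x_1^2y_1) + y_0^2(y_0^2x_0 - y_1^2x_1) + w(2x_1^4 + x_1^3y_1 + x_1y_1^3 + 2y_1^4), \\
G &= 3x_0^2y_0^2(x_0+y_0).
\end{align*}
The quintic $X = \{F=0\}$ contains the five lines, and $G$ will be the direction in which we move it. Both $F$ and $G$ are invariant under the exchange $x_i \leftrightarrow y_i$, which swaps $L$ and $L'$, and under
$$ (x_0,x_1,y_0,y_1,w) \longmapsto (x_0,\omega x_1,y_0,\omega y_1,\omega^{-1}w), $$
which permutes the $M_j$ cyclically. It will therefore suffice to compute on $L$ and $M_0$.

Along $L$, the normal derivatives of $F$ and the restriction of $G$ are
\begin{equation}\label{onL}
F_{y_0} = x_0^4, \qquad F_{y_1} = -x_0^2x_1^2, \qquad F_w = 2x_1^4, \qquad G = 0.
\end{equation}
For $M_0$, we use the coordinates $(s,t,u,v,w) = (x_0,\,y_0,\,x_1-x_0,\,y_1-y_0,\,w)$, in which $M_0 = \{u=v=w=0\}$, $\partial_u = \partial_{x_1}$ and $\partial_v = \partial_{y_1}$. The line $L$ meets $M_0$ at $t=0$, in the normal direction $\partial_u$, and $L'$ meets it at $s=0$, in the normal direction $\partial_v$. In terms of the coprime cubics
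$$ A = 2s^3+t^3, \qquad B = s^3+2t^3, $$
we have along $M_0$
\begin{equation}\label{onM}
\begin{gathered}
F_u = -tA, \qquad F_v = -sB, \qquad F_w = sA+tB, \\
G = (2t^2-s^2)A + (2s^2-t^2)B.
\end{gathered}
\end{equation}
Neither the pair $x_0^4,x_1^4$ nor the pair $tA,sB$ has a common zero on $\PP^1$, so the five lines lie in the smooth locus $X^{\mathrm{sm}}$.

\subsection{Curves winding around the lines}\label{curves}

Let $g$ and $d$ be as in Theorem \ref{main}. Take copies $D_1,\dots,D_{d-g}$ of the first $d-g$ terms of the periodic sequence
$$ L,\ M_1,\ L',\ M_2,\ L,\ M_1,\ L',\ M_2,\ \dots $$
and glue each to the next at the point where the corresponding lines meet. For $i=1,\dots,g$, take also a copy of $M_0$, and glue it to $D_{4i-3}$ at $L \cap M_0$ and to $D_{4i-1}$ at $L' \cap M_0$. This is possible because $d-g \geq 4g-1$. Here is the dual graph for $g=2$ and $d=11$.
\begin{center}
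\begin{tikzpicture}[scale=1.1]
\draw (1,0) -- (9,0);
\draw (1,0) -- (2,0.7) -- (3,0);
\draw (5,0) -- (6,0.7) -- (7,0);
\foreach \x/\n in {1/L,2/M_1,3/L',4/M_2,5/L,6/M_1,7/L',8/M_2,9/L}
  {\fill (\x,0) circle (1.8pt); \node at (\x,-0.35) {$\n$};}
\foreach \x in {2,6}
  {\fill (\x,0.7) circle (1.8pt); \node at (\x,1) {$M_0$};}
\end{tikzpicture}
\end{center}

The gluing points on each component are distinct. We thus obtain a connected nodal curve $C_0$ with $d$ smooth rational components and $d+g-1$ nodes, hence of arithmetic genus $g$, and a natural map
$$ f_0 : C_0 \longrightarrow X^{\mathrm{sm}} $$
of degree $d$. It is stable because it contracts no component. It is unramified, that is, an embedding analytically locally on $C_0$, because the two branches at each node map to different lines. Note that \emph{every node joins a copy of $L$ or $L'$ to a copy of some $M_j$.}

\section{Deformations of the stable maps}

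\subsection{Normal bundles of unramified maps}\label{normal}

We recall the standard facts that will be used. Let $f:C \to Y$ be an unramified map from a projective nodal curve to a smooth variety. The normal bundles $({\mathscr I}/{\mathscr I}^2)^\vee$ of the local images of $C$ glue to a vector bundle $\NN_{f/Y}$ on $C$, with determinant $\omega_C \otimes f^*\omega_Y^{-1}$.

(N1) The first order deformations of $(C,f)$ in $Y$ are classified by $\HH^0(\NN_{f/Y})$.

(N2) If $Y$ is a fiber of a smooth family ${\mathcal Y} \to V$ and $\HH^0(\NN_{f/Y}) = \HH^1(\NN_{f/Y}) = 0$, then the stack of stable maps to the fibers of this family is \'etale over $V$ at $[f]$.

\noindent Indeed, $C$ is a local complete intersection, so liftings across a small extension of Artin rings exist locally on $C$ and form a torsor under $\NN_{f/Y}$; see \cite[\S\S 6, 9]{Ha10}. They glue just as embedded deformations do, since an unramified map has no infinitesimal automorphisms, even locally.

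Now let $Y = \PP^4$ and $\sigma \in \HH^0(\NN_{f/\PP^4})$. Away from the nodes, $\sigma$ is a normal vector field, so it defines a rational normal vector field on each component of $C$.

(N3) If a form $P$ of degree $k$ vanishes on $f(C)$, then its derivative $\sigma(P)$ along $\sigma$ is a regular section of $f^*\OO(k)$ on the whole of $C$. The deformation $\sigma$ lies on the hypersurface $P + \epsilon P' = 0$, where $\epsilon^2=0$, if and only if $\sigma(P) + f^*P' = 0$.

(N4) On either branch at a node, $\sigma$ has at most a simple pole, in the direction of the other branch. It has a pole on both branches if it smooths the node to first order, and on neither branch otherwise (\cite{HH85}, \cite[\S 2]{GHS03}).

\noindent Here (N3) follows from the definition of the normal bundle. To see (N4), write the curve near the node as $\xi\eta = z_1 = z_2 = 0$ and its deformation as $\xi\eta = \epsilon h$, $z_i = \epsilon h_i$. On the branch $\eta=0$ we have $\sigma = (h/\xi)\partial_\eta + h_1\partial_{z_1} + h_2\partial_{z_2}$, and symmetrically on the other branch. The node is smoothed exactly when $h(0) \neq 0$.

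\subsection{The first order calculation}

The following statement contains both the rigidity of $f_0$ and the smoothing of its nodes.

\begin{proposition}\label{key}
Let $\lambda \in {\mathbf C}$, and let $\sigma \in \HH^0(\NN_{f_0/\PP^4})$ satisfy
\begin{equation}\label{eq}
\sigma(F) + \lambda f_0^*G = 0.
\end{equation}
If $\lambda \neq 0$, then $\sigma$ smooths every node of $C_0$. If $\lambda = 0$, then $\sigma = 0$.
\end{proposition}

\begin{proof}
Since $w$ vanishes on $f_0(C_0)$, (N3) gives a global section $c = \sigma(w)$ of $f_0^*\OO(1)$. Thus $c$ is a linear form on each component, and these forms agree at the nodes.

First, consider a copy of $L$, and write $\sigma = \alpha\,\partial_{y_0} + \beta\,\partial_{y_1} + c\,\partial_w$ on it. Here $\alpha$ and $\beta$ are rational sections of $\OO(1)$ with poles only at nodes. In particular they are regular at the point $x_0=0$, which lies on no $M_j$. By \eqref{onL}, equation \eqref{eq} reads
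\begin{equation}\label{eqL}
x_0^2(x_0^2\alpha - x_1^2\beta) + 2x_1^4c = 0.
\end{equation}
The linear form $c$ therefore vanishes to order two at $x_0=0$, so it is zero. By symmetry, $c=0$ on all copies of $L$ and $L'$. Hence \emph{$c$ vanishes at every node of $C_0$.}

Second, consider a copy of $M_0$. By (N4), we may write
$$ \sigma = \frac{a}{t}\,\partial_u + \frac{b}{s}\,\partial_v + c\,\partial_w $$
on it, with $a$ and $b$ quadratic forms in $s,t$. By \eqref{onM}, equation \eqref{eq} reads
$$ \big(sc - a + \lambda(2t^2-s^2)\big)A + \big(tc - b + \lambda(2s^2-t^2)\big)B = 0. $$
As $A$ and $B$ are coprime cubics, both quadratic coefficients vanish:
\begin{equation}\label{eqM}
a = sc + \lambda(2t^2-s^2), \qquad b = tc + \lambda(2s^2-t^2).
\end{equation}
By symmetry, the same formulas hold on every copy of any $M_j$, in the corresponding coordinates. If the point $t=0$ of such a copy is a node of $C_0$, then $c(1,0)=0$, so $a(1,0) = -\lambda$. If $s=0$ is a node, then likewise $b(0,1) = -\lambda$. Consequently, at each node of $C_0$, the section $\sigma$ has a pole if and only if $\lambda \neq 0$. By (N4), this proves the first assertion.

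Finally, let $\lambda = 0$. By (N4) again, $\sigma$ has no poles on any component. On a copy of $L$, $\alpha$ and $\beta$ are then linear forms with $x_0^2\alpha = x_1^2\beta$ by \eqref{eqL}, so they vanish. The same goes for $L'$. On a copy of $M_j$, $t$ divides $a = sc$ and $s$ divides $b = tc$. The linear form $c$ is then divisible by $st$, so $c=0$ and $a=b=0$. Thus $\sigma = 0$.
\end{proof}

\subsection{Existence of rigid stable maps}

Let $V$ be the variety of nonzero quintic forms. Let $\pi: {\mathcal M} \to V$ be the Deligne--Mumford stack of stable maps of genus $g$ and degree $d$ to the fibers of the universal quintic, so that the fiber of $\pi$ over an equation of $Q$ is $\overline{\mathcal M}_g(Q,d)$.

\begin{proof}[Proof of Theorem \ref{main}]
The sections of $\NN = \NN_{f_0/X^{\mathrm{sm}}}$ are the solutions of \eqref{eq} with $\lambda=0$, so $\HH^0(\NN)=0$ by Proposition \ref{key}. Since $X^{\mathrm{sm}}$ has trivial canonical bundle, $\NN$ has rank $2$ and degree $2g-2$. Riemann--Roch gives $\chi(\NN)=0$, whence $\HH^1(\NN)=0$. By (N2), applied to the locus where the universal quintic is smooth over $V$, the map $\pi$ is \'etale at $(F,f_0)$. We may thus choose an \'etale neighborhood $(U,o)$ of this point in ${\mathcal M}$ such that $U$ is a smooth irreducible variety, \'etale over $V$.

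Near a node $p$ of $C_0$, the universal curve over $U$ has an analytic equation $\xi\eta = \tau_p$, where $\tau_p$ is a holomorphic function defined near $o \in U$. As $U \to V$ is \'etale, the tangent vector $G \in T_FV$ lifts to $T_oU$. By (N1) and (N3), this lift is a solution of \eqref{eq} with $\lambda=1$, so it smooths every node, by Proposition \ref{key}. In particular, no $\tau_p$ is identically zero near $o$, and so neither is their product. At a point close to $o$ where this product is nonzero, the source curve is smooth.

The Zariski open subset $U^\circ \subset U$ of maps with smooth source is therefore nonempty. Its image in $V$ is Zariski open and dense, because \'etale maps are open. If $Q$ is defined by a form in this image, a point of $U^\circ$ above it gives a stable map $f:C \to Q$ of degree $d$, with $C$ smooth and connected of genus $g$. Since $\pi$ is \'etale there, $[f]$ is a reduced isolated point of $\overline{\mathcal M}_g(Q,d)$.
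\end{proof}

\begin{rem}\label{birational}
The map $f$ can be taken unramified and birational onto its image. Being unramified is an open condition, so we may assume that it holds throughout $U$. Let $m>1$ be a common divisor of $d$ and $g-1$. The cycles divisible by $m$ form a closed subset of the Chow variety of degree $d$ curves in $\PP^4$. This subset does not contain $f_{0*}[C_0]$, in which $M_0$ has multiplicity $g$. After shrinking $U$, no cycle $f_*[C]$ in the family is divisible by any such $m$. Now if $f \in U^\circ$ has degree $m$ onto its image, then $C$ is an \'etale cover of degree $m$ of the normalization of the image. So $m$ divides $g-1$ by Riemann--Hurwitz, and it also divides $d$ and $f_*[C]$. Hence $m=1$.
\end{rem}

\end{document}
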